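\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{notat}{Notation}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathsf K}
\newcommand{\Ch}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\inte}{\operatorname{int}}

\title{The Sarkisov program for log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

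\begin{document}

\begin{abstract}
We prove the Sarkisov program for $\Q$-factorial log canonical Mori fibre spaces in every dimension, without assuming that the underlying varieties are klt. When the two Mori fibre spaces are outcomes of the MMP on a pair $(W,\Delta)$, the links can be chosen among the varieties produced by the MMP on this same pair.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Log canonical (lc) pairs form the largest of the usual classes of singularities of the minimal model program. They include compactifications of smooth varieties with their reduced normal crossing boundary, and also varieties which are not klt for any boundary, such as cones over Calabi--Yau manifolds.

By \cite{Fuj11,Bir12,HX13} one can run the MMP on a $\Q$-factorial projective lc pair $(W,\Delta)$. By \cite{HH20}, if $K_W+\Delta$ is not pseudoeffective, a suitable MMP ends with a Mori fibre space. The result depends on the extremal rays chosen along the way, and one would like to know how two results are related.

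The expected answer is that they differ by a sequence of \emph{Sarkisov links}. A link between Mori fibre spaces $X/S$ and $Y/T$ is a commutative diagram
\[
\xymatrix@R=1.1pc{
X'\ar[d]\ar@{-->}[rr]&&Y'\ar[d]\\
X\ar[d]&&Y\ar[d]\\
S\ar[rd]&&T\ar[ld]\\
&R&}
\]
in which $X'$ and $Y'$ are $\Q$-factorial and the dashed arrow is a possibly empty composition of elementary small maps over $R$ (see Section~\ref{sec:chambers}). On the left, either $X'\to X$ is an extremal divisorial contraction and $S=R$, or $X'=X$ and $S\to R$ is an extremal contraction. The same alternative holds on the right. This gives the four usual types of links.

Corti \cite{Cor95} established the factorisation for terminal threefolds. Bruno and Matsuki \cite{BM97} formulated the logarithmic version and studied it in dimensions two and three. Hacon and McKernan \cite{HM13} proved it for klt pairs in all dimensions. Their theorem has been extended to connected group actions \cite{Flo20}, to generalised klt pairs \cite{Liu21}, and to algebraically integrable foliations on klt varieties \cite{CLW25}. In these higher-dimensional results the underlying varieties are klt.

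The method of \cite{HM13} is to pass to a common resolution and to perturb the boundary, so that $X$ and $Y$ become ample models of adjoint divisors. If the resolution extracts a divisor of log discrepancy zero, its coefficient would have to be raised above one. When $X$ is not klt, this cannot be avoided by shrinking the boundary of $X$.

The purpose of this paper is to remove the klt hypothesis. We work over $\mathbb C$, with rational boundaries, and the total space of a Mori fibre space is always $\Q$-factorial. We denote log discrepancies by $a(\Gamma,X,\Delta_X)$. Given a birational map $X\dashrightarrow Y$, we call the pairs $(X,\Delta_X)$ and $(Y,\Delta_Y)$ \emph{Sarkisov related} if
\begin{equation}\label{eq:related}
\begin{aligned}
a(\Gamma,X,\Delta_X)&\le a(\Gamma,Y,\Delta_Y)&&\text{for every prime divisor $\Gamma$ on $X$,}\\
a(\Gamma,Y,\Delta_Y)&\le a(\Gamma,X,\Delta_X)&&\text{for every prime divisor $\Gamma$ on $Y$.}
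\end{aligned}
\end{equation}
This holds for two outcomes of the MMP on the same pair. It also holds for two Mori fibre spaces, in the sense of \cite[Definition 2.2]{Bir12}, of an arbitrary projective lc pair, $\Q$-factorial or not.

\begin{teo}\label{thm:A}
Let $(X,\Delta_X)/S$ and $(Y,\Delta_Y)/T$ be lc Mori fibre spaces which are Sarkisov related by a birational map $\sigma$. Then $\sigma$ is a composition of Sarkisov links between lc Mori fibre spaces, any two of which are Sarkisov related.
\end{teo}

For outcomes of the MMP, no resolution is needed.

\begin{teo}\label{thm:B}
Let $(W,\Delta)$ be a $\Q$-factorial projective lc pair. Any two Mori fibre spaces obtained by running the $(K_W+\Delta)$-MMP are connected by Sarkisov links in which all the varieties $X,X',Y',Y$ are obtained from $W$ by steps of the $(K_W+\Delta)$-MMP.
\end{teo}

We do not know a reference for the last assertion even when $W$ is smooth and $\Delta=0$.

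Both statements follow from Theorem~\ref{thm:main}, which is proved in the last section. The argument is as follows. For ample classes $N,N'$ on $W$ we consider the family
\[
(1-\delta)N+\delta N'+\epsilon(K_W+\Delta).
\]
Its pseudoeffective members form a polygon, and the boundary of this polygon gives links between the outcomes of the MMP with scaling of $N$ and of $N'$. Finding links on the boundary of a plane section is the idea of \cite{HM13}, see also \cite{CS11}. We use it in the form given for horospherical varieties by Floris and Pasquier \cite{FP22}, where the pair stays fixed and only the polarisation moves. Not every MMP is an MMP with scaling, but every single step is the first step of one. An induction on the number of steps therefore reaches all outcomes. For Theorem~\ref{thm:A} we also allow crepant steps, and cross the corresponding walls with a family of the same kind.

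The appendices contain two examples on varieties which are not klt.

\section{Birational contractions and their chambers}\label{sec:chambers}

All varieties are normal and projective, and we follow the terminology of \cite{KM98}. A \emph{contraction} $X\to Z$ is a surjective morphism with connected fibres. We set $\rho(X/Z)=\rho(X)-\rho(Z)$, and call the contraction \emph{extremal} if $\rho(X/Z)=1$.

An \emph{elementary small map} is a map $X\dashrightarrow X^+$ over $Z$, not an isomorphism, where $X\to Z$ and $X^+\to Z$ are small extremal contractions of $\Q$-factorial varieties. It takes divisors which are ample over $Z$ to divisors which are anti-ample over $Z$.

Let $W$ be $\Q$-factorial and set $V=N^1(W)_\R$. We often identify a divisor with its class. Let $f\colon W\dashrightarrow X$ be a birational contraction, meaning that $f^{-1}$ contracts no divisor. We always assume that $X$ is $\Q$-factorial, and we consider $X$ up to isomorphisms compatible with $f$.

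Let $p\colon U\to W$ and $q\colon U\to X$ be a common resolution. We write $D_X=f_*D$ and $f^*=p_*q^*$. If $E_1,\dots,E_k$ are the divisors contracted by $f$, the negativity lemma \cite[Lemma 3.39]{KM98} gives
\[
V=f^*N^1(X)_\R\oplus\R E_1\oplus\dots\oplus\R E_k .
\]
The divisor $p^*D-q^*D_X$ is $q$-exceptional. The map $f$ is \emph{$D$-non-positive} if this divisor is effective.

\begin{defi}[cf.\ \cite{HK00}]
The \emph{chamber} of $X$ is $\Ch(X)=f^*\Nef(X)+\sum_i\R_{\ge0}E_i$.
\end{defi}

This is a closed convex cone of full dimension in $V$. Its interior consists of the classes $f^*A+\sum c_iE_i$ with $A$ ample and all $c_i>0$.

\begin{lem}\label{lem:basic}
Let $D$ be an $\R$-divisor on $W$.
\begin{enumerate}
\item $D\in\Ch(X)$ if and only if $D_X$ is nef and $f$ is $D$-non-positive.
\item Assume that $f$ is $D$-non-positive. Then $D$ is pseudoeffective, resp.\ big, if and only if $D_X$ is. If $D$ is a $\Q$-divisor and $m$ is divisible enough, then
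\[
|mp^*D|=|mq^*D_X|+m(p^*D-q^*D_X).
\]
\item If $D\in\Ch(X)\cap\Ch(X')$, then $D_X$ and $D_{X'}$ have the same pullback to a common resolution. In particular, if $\Ch(X)$ and $\Ch(X')$ have a common interior point, then $X=X'$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $G=p^*D-q^*D_X$, so that $p_*G=D-f^*D_X$. If $D_X$ is nef, then $-G$ is $p$-nef. By the negativity lemma, $G\ge0$ if and only if $p_*G\geq 0$. This proves (1). Part (2) holds because $G$ is effective and $q$-exceptional.

For (3), define $q'$ and $G'$ in the same way on a common resolution. The divisor $G-G'=q'^*D_{X'}-q^*D_X$ is $q$-nef, and $q_*(G'-G)=q_*G'\ge0$. Hence $G'\ge G$, and $G=G'$ by symmetry. If $D$ is interior to both chambers, then $D_X$ and $D_{X'}$ are ample, so $q$ and $q'$ contract the same curves.
\end{proof}

\subsection{Finite generation and chambers}

Let $D_1,\dots,D_r$ be $\Q$-divisors on $W$. We say that $R(W;D_1,\dots,D_r)$ is \emph{finitely generated} if the ring
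\[
\bigoplus_{k\in\mathbb N^r}H^0\Big(W,\sum_j k_jmD_j\Big)
\]
is finitely generated for some $m>0$ such that all $mD_j$ are Cartier. If moreover the $D_j$ form a basis of $V$, we say that $\sum\R_{\ge0}D_j$ is a \emph{good cone}, and we identify its points with divisors.

For a prime divisor $\Gamma$ over $W$ and a $\Q$-divisor $D$, we set
\[
o_\Gamma(D)=\inf\{\mult_\Gamma D'\mid 0\le D'\sim_\Q D\}.
\]

\begin{teo}[{\cite[Proposition 4.7]{ELMNP}, \cite[Theorem 3.2]{KKL16}}]\label{thm:ELMNP}
In a good cone, the $\Q$-divisors which are $\Q$-linearly equivalent to an effective divisor are the rational points of a rational polyhedral cone $\mathcal S$. Moreover, $\mathcal S$ is a finite union of rational polyhedral cones on each of which all the functions $o_\Gamma$ are linear.
\end{teo}

The next lemma is a variant of the geography results of \cite{KKL16}.

\begin{lem}\label{lem:locfin}
Assume that a neighbourhood of $D_0\in V$ is covered by finitely many good cones. Then $D_0$ has a neighbourhood $\mathcal U$ such that:
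\begin{enumerate}
\item only finitely many chambers meet $\mathcal U$;
\item each of them coincides in $\mathcal U$ with a rational polyhedral cone;
\item for every rational $D\in\mathcal U\cap\Ch(X)$, the class $D_X$ is the class of a semiample $\Q$-divisor.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal T$ be a good cone such that $\Ch(X)\cap\mathcal T$ has non-empty interior. The rational interior points of this intersection are big, so $\Ch(X)\cap\mathcal T\subseteq\mathcal S$. Hence $\mathcal S$ has full dimension, and it is covered by the full-dimensional cones $\tau$ of Theorem~\ref{thm:ELMNP}.

Consider the linear function $e_\Gamma(D)=\mult_\Gamma(p^*D-q^*D_X)$. If $D$ is rational and $f$ is $D$-non-positive, Lemma~\ref{lem:basic}(2) gives
\begin{equation}\label{eq:o}
o_\Gamma(D)=o_\Gamma(D_X)+e_\Gamma(D).
\end{equation}
Suppose that $\tau\cap\Ch(X)$ has non-empty interior. On this interior $D_X$ is ample, so $o_\Gamma=e_\Gamma$. By linearity, $o_\Gamma=e_\Gamma$ on all of $\tau$.

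Let $D\in\tau$ be rational. Then $e_\Gamma(D)\ge0$ for all $\Gamma$, so $f$ is $D$-non-positive. By \eqref{eq:o} we get $o_\Gamma(D_X)=0$ for all $\Gamma$. The section ring of a multiple of $D_X$ equals that of the same multiple of $D$, so it is finitely generated. For $m$ divisible enough, the section ring of $mD_X$ is then generated in degree one, and $\mult_\Gamma|mD_X|=m\,o_\Gamma(D_X)=0$ for all $\Gamma$. Thus $D_X$ is semiample, and $\tau\subseteq\Ch(X)$.

It follows that $\Ch(X)\cap\mathcal T$ is a union of cones $\tau$. By Lemma~\ref{lem:basic}(3), each $\tau$ lies in at most one chamber.

Finally, choose a rational polyhedral cone $\mathcal T_0$ which is covered by the given good cones and contains $D_0$ in its interior $\mathcal U$. If $\Ch(X)$ meets $\mathcal U$, then $\Ch(X)\cap\mathcal T_0$ is convex and is the closure of its interior. It is therefore the union of those sets $\Ch(X)\cap\mathcal T\cap\mathcal T_0$ which have non-empty interior. The three statements follow.
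\end{proof}

\section{Minimal Model Program}\label{sec:MMP}

From now on $(W,\Delta)$ is a $\Q$-factorial lc pair and $\K=K_W+\Delta$. For a birational contraction $W\dashrightarrow X$ we thus have $\K_X=K_X+\Delta_X$.

A \emph{step} $W\dashrightarrow W_1$ is either an extremal divisorial contraction onto a $\Q$-factorial variety, or an elementary small map. In both cases it comes with an extremal contraction $\varphi\colon W\to Z$, with $Z=W_1$ in the divisorial case. The step is \emph{negative} if $-\K$ is $\varphi$-ample. It is \emph{crepant} if $\K$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $Z$.

The negative steps are the divisorial contractions and flips of the $\K$-MMP. Negative and crepant steps are $\K$-non-positive, so the pair on $W_1$ is again lc.

\begin{defi}
A \emph{model} of $W$ is a variety obtained from $W$ by a finite, possibly empty, sequence of negative steps. A \emph{weak model} is obtained by a finite sequence of negative or crepant steps.

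A \emph{Mori fibre space} $X/S$ is an extremal contraction $X\to S$ with $\dim S<\dim X$ such that $-\K_X$ is ample over $S$. It is an \emph{outcome}, resp.\ a \emph{weak outcome}, of $W$ if $X$ is a model, resp.\ a weak model, of $W$.
\end{defi}

The cone and contraction theorems hold for lc pairs \cite[Theorem 1.1]{Fuj11}, and lc flips exist \cite[Corollary 1.2]{Bir12}, \cite[Corollary 1.8]{HX13}. In particular we can run the $\K$-MMP with scaling of an ample divisor. We also need the two following results.

\begin{teo}[{\cite[Theorem 1.5]{HH20}}]\label{thm:HH}
Let $(P,\Theta+A)$ be a projective lc pair, not necessarily $\Q$-factorial, where $\Theta$ is effective and $A$ is an effective ample $\Q$-divisor. Then it has a good minimal model or a Mori fibre space. In particular, the section ring of $K_P+\Theta+A$ is finitely generated.
\end{teo}

\begin{teo}\label{thm:relative}
Let $(W,\Theta)$ be a $\Q$-factorial lc pair and let $W\to X$ be a birational morphism.
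\begin{enumerate}
\item \cite[Theorem 3.4]{Bir12} If $(W,\Theta)$ is dlt and $K_W+\Theta\sim_{\Q,X}E$, with $E\ge0$ exceptional over $X$, then some $(K_W+\Theta)$-MMP over $X$ terminates and contracts $E$.
\item \cite[Theorem 1.1]{Bir12}, \cite[Theorem 1.7]{HH20} If $(W,\Theta+E)$ is lc and $K_W+\Theta+E\sim_{\Q,X}0$ for some $E\geq0$, then some $(K_W+\Theta)$-MMP over $X$ ends with a variety on which the transform of $K_W+\Theta$ is semiample over $X$.
\end{enumerate}
\end{teo}

We obtain good cones by adapting the projective bundle construction used in \cite[Corollary 1.1.9]{BCHM}.

\begin{lem}\label{lem:fg}
Let $N_1,\dots,N_r$ be big $\Q$-divisors on $W$. Assume that for some rational $t>0$ all the divisors $N_j+t\K$ and $N_j-t\K$ are semiample. Then $R(W;\K+N_1,\dots,\K+N_r)$ is finitely generated.
\end{lem}

\begin{proof}
Repeating $N_1$ if necessary, we can assume $r\geq2$. Choose $m$ such that $m\K$ and all $mN_j$ are Cartier. Let
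\[
\pi\colon P=\PP\Big(\bigoplus_j\mathcal O_W(mN_j)\Big)\to W,
\]
let $\xi$ be the tautological divisor, and let $T_j=\{x_j=0\}\sim\xi-m\pi^*N_j$ be the coordinate hyperplanes. Set $\Theta=\sum T_j+\pi^*\Delta$. Locally over $W$, the pair $(P,\Theta)$ is the product of $(W,\Delta)$ and of $\PP^{r-1}$ with its toric boundary. Hence it is lc, and $K_P+\Theta\sim_\Q\pi^*\K$.

The two divisors $\xi^\pm=\xi\pm mt\pi^*\K$ are semiample. Indeed, for $k$ divisible enough, the sections $x_j^ks$ of $k\xi^\pm$, where $s\in H^0(W,km(N_j\pm t\K))$, have no common zero. So $\xi=\frac12(\xi^++\xi^-)$ is semiample. It is also big, because $2\xi\sim\xi+m\pi^*N_1+T_1$, where $\xi$ is nef and $\pi$-ample and $N_1$ is big.

Let $\psi\colon P\to\bar P$ be the birational contraction defined by $\xi$, and write $\xi\sim_\Q m\psi^*A$ with $A$ ample. The nef divisors $\xi^+$ and $\xi^-$ are numerically trivial on the fibres of $\psi$, since their sum is. As they are semiample, they are $\Q$-linearly equivalent to pullbacks from $\bar P$. The same is then true of $\pi^*\K$. Therefore
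\[
K_P+\Theta=\psi^*(K_{\bar P}+\psi_*\Theta),
\]
and $(\bar P,\psi_*\Theta)$ is lc. It remains lc when we add a general effective representative of $A$. By Theorem~\ref{thm:HH}, the ring
\[
\bigoplus_{k\geq0} H^0\big(P,k(\xi+m\pi^*\K)\big)=\bigoplus_{k\in\mathbb N^r}H^0\Big(W,\sum_jk_jm(\K+N_j)\Big)
\]
is finitely generated.
\end{proof}

\section{Resolutions and crepant steps}

In this section we show that two Sarkisov related Mori fibre spaces are weak outcomes of a common log resolution.

\begin{lem}\label{lem:crepant}
Let $p\colon W\to X$ be a birational morphism onto a $\Q$-factorial variety, with $\K=p^*\K_X$. Assume that every $p$-exceptional divisor has coefficient one in $\Delta$. Then $p$ is a composition of crepant steps.
\end{lem}

\begin{proof}
We use induction on the number of exceptional divisors. If there is none, $p$ is an isomorphism, because $X$ is $\Q$-factorial.

Otherwise, let $E$ be an exceptional prime divisor, and apply Theorem~\ref{thm:relative}(2) with $\Theta=\Delta-E$. We get a $(-E)$-MMP $W\dashrightarrow W'$ over $X$. Its steps are crepant, since $\K$ is pulled back from $X$. They do not contract $E$, because $E$ is positive on the contracted rays. The transform $E'$ of $E$ is such that $-E'$ is semiample over $X$.

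Let $\psi\colon W'\to X_1$ be the associated contraction over $X$. The divisor $E'$ is $\Q$-linearly equivalent to a pullback by $\psi$. So $E_1=\psi_*E'$ is $\Q$-Cartier and $E'=\psi^*E_1$. In particular $E_1\ne0$.

Since $-E_1$ is ample over $X$, every curve contracted by $X_1\to X$ lies in $E_1$. Hence $E_1$ is the only exceptional divisor of $X_1\to X$. Every divisor on $X_1$ is then the sum of a pullback from $X$ and of a rational multiple of $E_1$. Thus $X_1$ is $\Q$-factorial and $X_1\to X$ is a crepant step. The morphism $\psi$ satisfies the hypotheses of the lemma and has fewer exceptional divisors than $p$.
\end{proof}

\begin{prop}\label{prop:resolution}
Let $(X,\Delta_X)$ and $(Y,\Delta_Y)$ be Sarkisov related $\Q$-factorial lc pairs. Then both are weak models of the same log smooth lc pair $(W,\Delta)$, compatibly with the given birational map.
\end{prop}

\begin{proof}
Let $W$ be a common log resolution. Define the coefficient of a prime divisor $\Gamma$ in $\Delta$ to be
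\[
\begin{cases}
1-a(\Gamma,X,\Delta_X)&\text{if $\Gamma$ is a divisor on $X$,}\\
1-a(\Gamma,Y,\Delta_Y)&\text{if $\Gamma$ is a divisor on $Y$,}\\
1&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:related}, the first two values agree when both apply. The pair $(W,\Delta)$ is log smooth and lc, and $\Delta$ pushes forward to $\Delta_X$ and $\Delta_Y$.

By symmetry it is enough to treat $p\colon W\to X$. By \eqref{eq:related}, and because $(X,\Delta_X)$ is lc, the exceptional divisor $\K-p^*\K_X$ is effective. By Theorem~\ref{thm:relative}(1), a sequence of negative steps leads to a $\Q$-factorial dlt pair $(W',\Delta')$ with a crepant morphism to $X$.

Let $F$ be the sum of the divisors of $W'$ which are exceptional over $X$ and have coefficient less than one. For small rational $t>0$, the pair $(W',\Delta'+tF)$ is dlt and $K_{W'}+\Delta'+tF\sim_{\Q,X}tF$. By Theorem~\ref{thm:relative}(1) again, we can contract $F$ by steps over $X$. These steps are crepant for $(W',\Delta')$. We conclude with Lemma~\ref{lem:crepant}.
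\end{proof}

\section{Two-parameter families of divisors}\label{sec:families}

Throughout this section we assume that $\K$ is not pseudoeffective.

\subsection{Definitions and first properties}

\begin{notat}\label{not:cases}
We treat two situations at once. In each of them $\Omega$ is a cone of big classes and $\M$ is a set of weak models of $W$.
\begin{enumerate}
\item[(A)] $\Omega=\Amp(W)$, and $\M$ is the set of models of $W$.
\item[(B)] We are given a crepant step $f\colon W\dashrightarrow W_1$, with contraction $\varphi\colon W\to Z$. Then
\[
\Omega=\Amp(W)\cup\varphi^*\Amp(Z)\cup\inte\Ch(W_1),
\]
and $\M$ consists of the models of $W$ and the models of $W_1$.
\end{enumerate}
We set $\A=\Omega+\R_{>0}\K$ and $\B=\A\cap\partial\Eff(W)$.
\end{notat}

The cone $\Omega$, and hence $\A$, is open. This only needs checking in case (B), at a point of the hyperplane $h=\varphi^*N^1(Z)_\R$. Let $M^+$ be ample on $W$. Let $M^-$ be the exceptional divisor if $f$ is divisorial, and the transform of an ample divisor on $W_1$ if $f$ is small. Then $M^+$ and $M^-$ lie on opposite sides of $h$, and
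\[
\varphi^*\Amp(Z)+\R_{>0}M^+\subseteq\Amp(W),\qquad
\varphi^*\Amp(Z)+\R_{>0}M^-\subseteq\inte\Ch(W_1).
\]

If $N$ is big, the half-line $N+\R_{\geq0}\K$ meets $\partial\Eff(W)$ in exactly one point
\[
\beta(N)=N+\mu(N)\K .
\]
The function $\mu$ is positive and concave on the big cone, so $\beta$ is continuous. We have $\B=\beta(\Omega)$. For $D\in\B$ and $t>0$, the class $D+t\K$ is not pseudoeffective. In particular, a line directed by $\K$ meets $\B$ at most once.

\subsection{A polyhedral partition}

\begin{prop}\label{prop:partition}
The conclusions of Lemma~\ref{lem:locfin} hold at every point of $\A$. Every pseudoeffective class in $\A$ belongs to $\Ch(X)$ for some $X\in\M$.
\end{prop}

\begin{proof}
Up to scaling, a point of $\A$ is $D_0=\K+N_0$ with $N_0\in\Omega$. We first cover a neighbourhood of $D_0$ by finitely many good cones.

Suppose that $N_0$ is ample. Take a small rational polytope $Q$ containing $D_0$ in its interior. Its vertices are of the form $\K+N_j$, with $N_j$ an ample $\Q$-divisor. By Carath\'eodory's theorem, the cone generated by $Q$ is a finite union of cones spanned by bases of $V$ made of vertices. These cones are good by Lemma~\ref{lem:fg}.

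Suppose that we are in case (B) and that $N_0\in\varphi^*\Amp(Z)$. Note that $\K\in h$. Take for $Q$ a small rational pyramid whose base is a neighbourhood of $D_0$ in $h$ and whose apex is on the side of $M^+$. Its vertices are of the form $\K+N_j$, where $N_j$ is ample or is the pullback of an ample $\Q$-divisor on $Z$. Since $\K$ comes from $Z$, Lemma~\ref{lem:fg} applies again. This covers the half of a neighbourhood of $D_0$ which lies on the side of $M^+$.

It remains to cover the other half, and to treat $N_0\in\inte\Ch(W_1)$. If $f$ is small, we apply the two previous paragraphs to $W_1$ and transport the cones by $f^*$, which does not change section rings. If $f$ contracts a divisor $E$, then $f_*N_0$ is ample, and we apply the first case to $W_1$. A good cone spanned by divisors $D_j$ on $W_1$ gives the cone spanned by the $f^*D_j$ and $E$. This cone is good, because its ring is a polynomial ring in one variable over the former. These cones cover what is left, and the first assertion follows.

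\smallskip

The chambers are closed and locally finite in $\A$. For the second assertion it is therefore enough to consider a big class $D=\K+N$, where $N$ is rational and lies in $\Amp(W)$ or in $\inte\Ch(W_1)$.

Suppose that $N$ is ample. Run the $\K$-MMP
\[
W=X_0\dashrightarrow X_1\dashrightarrow\cdots
\]
with scaling of $N$. Let $\lambda_0\geq\lambda_1\geq\cdots$ be the nef thresholds, and stop as soon as $\lambda_i\le1$. The step out of $X_i$ is $(\K+\lambda N)$-non-positive for $\lambda\le\lambda_i$. By Lemma~\ref{lem:basic}(1), we get $\K+\lambda N\in\Ch(X_i)$ for $\lambda_i\le\lambda\le\lambda_{i-1}$, where $\lambda_{-1}=\infty$.

As long as $\lambda_i>1$, the class $\K+\lambda_iN$ is big, so the next contraction is birational. The $X_i$ are pairwise distinct, since each step increases some discrepancy and decreases none. Their chambers meet the compact segment $\{\K+\lambda N\mid 1\le\lambda\le\max(1,\lambda_0)\}$ of $\A$. Hence the process stops, and $D$ lies in the last chamber.

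Suppose that $N\in\inte\Ch(W_1)$. Then $f$ is $D$-non-positive and $N_{W_1}$ is ample. The previous case gives a model $X$ of $W_1$ such that $D_X$ is nef and $W_1\dashrightarrow X$ is $D_{W_1}$-non-positive. By Lemma~\ref{lem:basic}(1), $D\in\Ch(X)$.
\end{proof}

\subsection{Faces and the geography of models}

In this subsection and the next, $f\colon W\dashrightarrow X$ denotes an arbitrary element of $\M$, and the $E_i$ are its exceptional divisors.

Let $D\in\A\cap\Ch(X)$ be rational. By Proposition~\ref{prop:partition}, there are a contraction $g\colon X\to R$ and an ample class $H$ on $R$ such that
\[
D=f^*g^*H+\sum c_iE_i,\qquad c_i\ge0 .
\]
By Lemma~\ref{lem:basic}(3), the map $W\dashrightarrow R$ and the divisor $\sum c_iE_i$ depend only on $D$, and not on the chamber containing it. We write $R=R(D)$. We denote by $z(X,D)$ the number of indices $i$ with $c_i=0$.

\begin{lem}\label{lem:face}
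The tangent cone of $\Ch(X)$ at $D$ is
\[
\Big\{f^*M+\sum b_iE_i\ \Big|\ M\text{ is $g$-nef, and }b_i\ge0\text{ whenever }c_i=0\Big\}.
\]
The smallest face of $\Ch(X)$ containing $D$ has codimension $\rho(X/R)+z(X,D)$.
\end{lem}

\begin{proof}
The tangent cone of $\Nef(X)$ at $g^*H$ consists of $g$-nef classes and contains all $g$-ample classes. It is closed, because $\Ch(X)$ is polyhedral near $D$. This gives the first assertion.

The span of the smallest face is the largest linear subspace of the tangent cone. So it remains to see that a rational class $M$ which is trivial on the fibres of $g$ lies in $g^*N^1(R)_\R$. For small rational $t>0$ we have $D+tf^*M\in\A\cap\Ch(X)$. Thus $g^*H+tM$ is the class of a semiample divisor which is trivial on the fibres of $g$, and such a divisor is a pullback from $R$.
\end{proof}

Let $D$ be a rational point of $\A$ in the relative interior of a facet of $\Ch(X)$. By Lemma~\ref{lem:face} there are two possibilities:
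\begin{enumerate}
\item[(a)] $X=R(D)$ and $z(X,D)=1$;
\item[(b)] $X\to R(D)$ is extremal and $z(X,D)=0$.
\end{enumerate}

\begin{lem}\label{lem:wall}
Let $X\ne X'$ be in $\M$. Let $D\in\A$ be a rational big class lying in the relative interior of a facet of $\Ch(X)$ and of a facet of $\Ch(X')$.
\begin{enumerate}
\item If $X$ is of type {\rm(a)}, then $X'\to X$ is an extremal divisorial contraction.
\item If $X$ and $X'$ are of type {\rm(b)}, then $X\dashrightarrow X'$ is an elementary small map over $R(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $D$ is big, $R(D)$ is birational to $W$. In case (1), $X'$ is of type (b), because $X'\neq X$. So $X'\to X$ is an extremal birational contraction. It is divisorial because $X$ is $\Q$-factorial.

In case (2), the exceptional divisors of $W\dashrightarrow X$ are the components of $\sum c_iE_i$, and the same holds for $X'$. Hence $X\dashrightarrow X'$ is an isomorphism in codimension one. If a divisor $E$ of $X$ were exceptional over $R(D)$, then $-E$ would be ample over $R(D)$ on both $X$ and $X'$, by the negativity lemma. This would force $X=X'$. So both contractions to $R(D)$ are small.
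\end{proof}

\subsection{Mori polygonal chain}

For a weak outcome $g\colon X\to S$ we set
\[
\F(X/S)=f^*g^*\Amp(S)+\sum\R_{>0}E_i .
\]
This is an open subset of a hyperplane which does not contain $\K$. Its points are pseudoeffective and not big.

\begin{defi}
A big class $N$ \emph{leads to} $X/S$ if $N+s\K\in\F(X/S)$ for some $s>0$, that is, if $\beta(N)\in\F(X/S)$.

A point of $\B$ is \emph{regular} if it lies in the relative interior of a facet of $\Ch(X)$ for some $X\in\M$.
\end{defi}

Leading to a given $X/S$ is an open condition on $N$.

\begin{lem}\label{lem:regular}
Let $D\in\B$ be regular. There is a unique Mori fibre space $X/S$ with $X\in\M$ and $D\in\F(X/S)$. Moreover, $\B$ coincides with $\F(X/S)$ near $D$.
\end{lem}

\begin{proof}
Near $D$, the chamber $\Ch(X)$ is a half-space contained in the convex cone $\Eff(W)$. As $D\in\partial\Eff(W)$, the two cones coincide near $D$. By Lemma~\ref{lem:basic}(3), no other chamber contains $D$.

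Let $D'$ be a rational point of the facet, close to $D$, and set $S=R(D')$. Since $D'$ is not big, $\dim S<\dim X$, so we are in case (b). Write $D'=N+s\K$ with $N$ big and $s>0$. A general complete intersection curve $C$ in a general fibre of $X\to S$ satisfies $N_X\cdot C>0$ and $D'_X\cdot C=0$. Hence $\K_X\cdot C<0$, and $X/S$ is a Mori fibre space.

The facet is $f^*g^*\Nef(S)+\sum\R_{\geq0}E_i$, and its relative interior is $\F(X/S)$. Finally, $S$ is determined by $D_X$.
\end{proof}

Let $[N,N']$ be a segment in $\Omega$, and set $N_\delta=(1-\delta)N+\delta N'$. We consider the two-parameter family $N_\delta+\epsilon\K$. Following \cite{FP22}, we call the set
\[
\{\beta(N_\delta)\mid0\le\delta\le1\}\subseteq\B
\]
its \emph{Mori polygonal chain}.

\begin{lem}\label{lem:general}
After an arbitrarily small perturbation of $N$ and $N'$, the following hold.
\begin{enumerate}
\item All but finitely many points of the chain are regular, and so are its two ends.
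\item For each non-regular point $D$ of the chain, there is a subspace $L\subset V$ of codimension two with the following property. For every $X\in\M$ with $D\in\Ch(X)$, the smallest face of $\Ch(X)$ containing $D$ spans $L$.
\end{enumerate}
In particular, the classes which lead to some $X/S$ with $X\in\M$ are dense in $\Omega$.
\end{lem}

\begin{proof}
The chain is compact. By Proposition~\ref{prop:partition}, it has a neighbourhood $\mathcal U$ in $\A$ which meets finitely many chambers, and finitely many of their faces. After a small perturbation, the segment stays in $\Omega$ and the chain stays in $\mathcal U$.

Let $\mathcal L$ be the finite set of spans of the faces of codimension at least two whose relative interior meets $\B\cap\mathcal U$. No $L\in\mathcal L$ contains $\K$, since $D+t\K\notin\Eff(W)$ for $D\in\B$ and $t>0$. Set $\hat L=L+\R\K$. This is a proper subspace, of codimension one less than $L$.

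Choose $N$ and $N'$ outside all the $\hat L$, and such that $[N,N']$ misses every subspace $\hat L$ or $\hat L\cap\hat L'$ of codimension at least two. If $\beta(N_\delta)$ is not regular, then $N_\delta$ lies on some $\hat L$. This proves (1).

Let $D=\beta(N_\delta)$ be non-regular, and let $L,L'\in\mathcal L$ be the spans of two faces containing $D$ in their relative interior. By our choice, $\hat L$ and $\hat L'$ are the same hyperplane, so $L$ and $L'$ have codimension two. Near $D$, both $L$ and $L'$ are contained in $\B$, because a supporting hyperplane of $\Eff(W)$ at $D$ contains both faces. A line directed by $\K$ meets $\B$ at most once, so $L=L'$.

The last assertion follows from (1) and Lemma~\ref{lem:regular}.
\end{proof}

\begin{prop}\label{prop:chain}
Let $[N,N']\subseteq\Omega$. Assume that $N$ leads to $X/S$ and that $N'$ leads to $Y/T$, with $X,Y\in\M$. Then $X/S$ and $Y/T$ are connected by Sarkisov links in which the varieties of the two top rows belong to $\M$.
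\end{prop}

\begin{proof}
We can assume that $N$ and $N'$ are as in Lemma~\ref{lem:general}. By Lemma~\ref{lem:regular}, the Mori fibre space to which $N_\delta$ leads is locally constant where $\beta(N_\delta)$ is regular. It is therefore enough to describe $\B$ near a non-regular point $D$ of the chain.

Let $L$ be as in Lemma~\ref{lem:general}(2). Near $D$, the chambers containing $D$ are the inverse images of strictly convex sectors of the plane $V/L$. The subspace $L$ is rational. Moving $D$ slightly inside $L$ does not change the sectors, so we can assume that $D$ is rational.

By Lemma~\ref{lem:basic}(3) and Proposition~\ref{prop:partition}, the sectors have disjoint interiors, and their union is the image of the tangent cone of $\Eff(W)$ at $D$. This union is convex and is not the whole plane. We number the corresponding varieties $X_1,\dots,X_m$ in angular order. Near $D$, the points over the two extreme rays are regular points of $\B$, and the points over the other rays are big. We have to show that the Mori fibre spaces attached to the two extreme rays form a link.

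Set $R=R(D)$. Each $X_i$ has a contraction to $R$, and $\dim R<\dim X_i$ because $D$ is not big. If $D'$ is a rational point near $D$ over one of the rays of $X_i$, then $D$ belongs to the smallest face containing $D'$. So a curve of $X_i$ which is trivial for $D'$ is trivial for $D$, and $X_i\to R$ factors through $R(D')$. Thus all the maps below are over $R$.

By Lemma~\ref{lem:face} we have $\rho(X_i/R)+z(X_i,D)=2$. There are two cases.

\smallskip
\noindent\underline{Case 1: $\rho(X_i/R)=1$ and $z(X_i,D)=1$.}
The sector is spanned by the exceptional divisor $E$ whose coefficient vanishes, and by the pullback of an ample class $M$ of $X_i$.

The class $D+tE$ is not big, and $R(D+tE)=R$. So the ray of $E$ is extreme, and its Mori fibre space is $X_i/R$.

Over the ray of $M$ the classes are big, and $X_i$ is of type (a). So there is a neighbouring sector $X_j$ across this ray. By Lemma~\ref{lem:wall}(1), $X_j\to X_i$ is an extremal divisorial contraction. In particular $\rho(X_j/R)=2$.

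\smallskip
\noindent\underline{Case 2: $\rho(X_i/R)=2$ and $z(X_i,D)=0$.}
Over both rays, $X_i$ is of type (b). If one of these rays is extreme, its Mori fibre space $X_i/S_i$ satisfies $\rho(S_i/R)=1$.

\smallskip
Hence Case 1 can occur only for $i\in\{1,m\}$, and the indices in Case 2 form a non-empty interval $[i_0,i_1]$. Set $X'=X_{i_0}$ and $Y'=X_{i_1}$. By Lemma~\ref{lem:wall}(2), the map $X'\dashrightarrow Y'$ is a composition of elementary small maps over $R$.

If $i_0=2$, then $X'\to X_1$ is an extremal divisorial contraction and the first Mori fibre space is $X_1/R$. If $i_0=1$, the first Mori fibre space has total space $X'$, and its base has an extremal contraction to $R$. The same alternative holds at the other end. This is a Sarkisov link.
\end{proof}

\begin{rem}
In case (A), the class $D$ above is a positive multiple of $\K+A$ with $A$ an ample $\Q$-divisor. Choose $A$ effective with $(W,\Delta+A)$ lc. By Lemma~\ref{lem:basic}(1), each pair $(X_i,\Delta_{X_i}+A_{X_i})$ is lc, and its log canonical class is trivial over $R$. So the small maps in the link are flops of an lc pair.
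\end{rem}

\section{Proof of the main theorem}

We first compare the classes leading to a Mori fibre space before and after a step. A subscript on $\F$ indicates the variety from which we start.

\begin{lem}\label{lem:transfer}
Let $f\colon W\dashrightarrow W_1$ be a negative or crepant step, and let $M\in\inte\Ch(W_1)$. If the ample class $M_{W_1}$ leads to an outcome $Y/T$ of $W_1$, then $M$ leads to $Y/T$.
\end{lem}

\begin{proof}
Choose $s>0$ such that $D=M+s\K$ satisfies $D_{W_1}\in\F_{W_1}(Y/T)$. Let $p$, $p_1$, $q$ be the morphisms from a common resolution to $W$, $W_1$, $Y$. The map $f$ is $M$-non-positive and $\K$-non-positive, so Lemma~\ref{lem:basic}(1) gives
\[
p^*D\ \ge\ p_1^*D_{W_1}\ \ge\ q^*D_Y .
\]
The first inequality is strict along the divisor contracted by $f$, if there is one, because $M$ is interior to $\Ch(W_1)$. The second is strict along the divisors contracted by $W_1\dashrightarrow Y$. Finally, $D_Y$ is the pullback of an ample class on $T$. Hence $D\in\F_W(Y/T)$.
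\end{proof}

\begin{teo}\label{thm:main}
Let $(W,\Delta)$ be a $\Q$-factorial projective lc pair, and let $X/S$ and $Y/T$ be weak outcomes of $W$. Then the induced map $X\dashrightarrow Y$ is a composition of Sarkisov links in which the varieties of the two top rows are weak models of $W$.

If $X/S$ and $Y/T$ are outcomes of $W$, these varieties can be chosen to be models of $W$.
\end{teo}

\begin{proof}
The divisor $\K$ is not pseudoeffective, because $\K_X$ is not. We prove the two statements together. We say that two Mori fibre spaces are \emph{linked} if they are connected as in the statement under consideration.

Call an outcome of $W$ \emph{scaled} if some ample class of $W$ leads to it. Scaled outcomes exist by Lemma~\ref{lem:general}. Since $\Amp(W)$ is convex, Proposition~\ref{prop:chain} in case (A) shows that any two of them are linked through models of $W$. So it is enough to prove the following.

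\begin{claim}
$X/S$ is linked to a scaled outcome of $W$.
\end{claim}

We argue, for all pairs $(W,\Delta)$ at once, by induction on the number of steps from $W$ to $X$.

Suppose that $X=W$. Let $g\colon W\to S$ be the fibration, and let $H$ be ample on $S$. For small $t>0$, the class $g^*H-t\K$ is ample and leads to $X/S$.

Otherwise, let $f\colon W\dashrightarrow W_1$ be the first step and let $\varphi\colon W\to Z$ be its contraction. By induction, $X/S$ is linked to a scaled outcome of $W_1$, and hence to all of them. The weak models of $W_1$ are weak models of $W$. If $f$ is negative, the models of $W_1$ are models of $W$. So it is enough to link one scaled outcome of $W_1$ to one scaled outcome of $W$. Fix an ample class $H$ on $Z$.

\smallskip
\noindent\underline{Assume that $f$ is negative.}
For small $t>0$, the class $N=\varphi^*H-t\K$ is ample, and
\[
M=N+2t\K=\varphi^*H+t\K\in\inte\Ch(W_1).
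\]
Indeed, if $f$ is a flip, then $\K_{W_1}$ is ample over $Z$. If $f$ contracts a divisor $E$, then $\K=f^*\K_{W_1}+cE$ with $c>0$.

Both conditions persist when we add the same small class to $N$ and $M$. The map $f_*$ is linear and surjective, hence open. By Lemma~\ref{lem:general} applied to $W_1$, we can therefore assume that $M_{W_1}$ leads to an outcome $Y_1/T_1$ of $W_1$. By Lemma~\ref{lem:transfer}, $M$ leads to $Y_1/T_1$, and then so does $N$. Thus $Y_1/T_1$ is a scaled outcome of both $W_1$ and $W$.

\smallskip
\noindent\underline{Assume that $f$ is crepant.}
This case occurs only for the first statement. We use case (B) of Notation~\ref{not:cases}, and we fix a ball in $\Omega$ centred at $\varphi^*H$.

By Lemma~\ref{lem:general} in case (A), the ball contains an ample class $N$ which leads to an outcome of $W$. By the same lemma applied to $W_1$, it contains a class $N'\in\inte\Ch(W_1)$ such that $N'_{W_1}$ leads to an outcome $Y_1/T_1$ of $W_1$. By Lemma~\ref{lem:transfer}, $N'$ leads to $Y_1/T_1$. Since $[N,N']\subseteq\Omega$, Proposition~\ref{prop:chain} links the two outcomes through weak models of $W$.

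This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:B} is the second statement of Theorem~\ref{thm:main}.

For Theorem~\ref{thm:A}, Proposition~\ref{prop:resolution} shows that $X/S$ and $Y/T$ are weak outcomes of a log smooth pair $(W,\Delta)$. Theorem~\ref{thm:main} then decomposes $\sigma$ into links between weak outcomes, and these are lc. Let $X_1$ and $X_2$ be two of them, and let $\Gamma$ be a prime divisor on $X_1$. Then $\Gamma$ is a divisor on $W$, and
\[
a(\Gamma,X_1,\Delta_{X_1})=a(\Gamma,W,\Delta)\le a(\Gamma,X_2,\Delta_{X_2}).
\]
By symmetry, $X_1$ and $X_2$ are Sarkisov related.
\end{proof}

\appendix

\section{A quartic cone}

Let $T\subset\PP^3$ be a smooth quartic surface whose Picard group is generated by $\mathcal O_T(1)$. Let $X\subset\PP^4$ be the cone over $T$. It is a factorial Fano threefold of Picard number one.

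The blow-up $p\colon W\to X$ of the vertex is a $\PP^1$-bundle over $T$. Its exceptional divisor $E$ is a section, and $K_W+E=p^*K_X$. So $X$ is lc and not klt. The Mori fibre spaces $(X,0)/\{\mathrm{pt}\}$ and $(W,E)/T$ are Sarkisov related.

They are not outcomes of a common lc pair. Indeed, such a pair would contain $E$ with coefficient one. The MMP ending with $X$ would contract $E$, and so would make its log discrepancy positive. Thus crepant steps are needed for Theorem~\ref{thm:A}.

Take $\Delta=E$, and let $H$ and $F$ be the pullbacks of the hyperplane classes of $X$ and $T$. Then $E=H-F$ and $\K=-H$. The cone $\Eff(W)$ is the union of
\[
\Ch(W)=\R_{\ge0}H+\R_{\ge0}F\quad\text{and}\quad\Ch(X)=\R_{\ge0}H+\R_{\ge0}E .
\]
We are in case (B). For $N=H+F$ and $N'=H+E$, the family is
\[
N_\delta+\epsilon\K=(1+\delta-\epsilon)H+(1-2\delta)F .
\]
The Mori polygonal chain is $\epsilon=\min(1+\delta,2-\delta)$. Its first edge gives $W/T$ and its second edge gives $X/\{\mathrm{pt}\}$. At the vertex $(1/2,3/2)$ the variety $R$ is a point, and the link is $T\leftarrow W\to X$.

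\section{An example with two outcomes}

With $T$ as above, let $X\subset\PP^5$ be the cone over $T$ whose vertex is a line. It is a factorial quartic fourfold of Picard number one, which is lc and not klt along the vertex.

The section of $X$ by a linear $\PP^3$ disjoint from the vertex is a copy of $T$ inside the smooth locus. Let $W\to X$ be its blow-up, with exceptional divisor $E$, and take $\Delta=0$. The pencil $|H-E|$ defines a morphism $W\to\PP^1$ whose fibres are quartic cones as in Appendix A.

The divisor $-K_W=H+(H-E)$ is ample. So $W$ has the two outcomes $W/\PP^1$ and $X/\{\mathrm{pt}\}$, and they are joined by the link $\PP^1\leftarrow W\to X$ of Theorem~\ref{thm:B}. Neither $W$ nor $X$ is klt for any boundary.

\end{document}
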